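# In-phase locking of two-dimensional Josephson junction networks of arbitrary size in an external magnetic field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyse the in-phase state of $N\times M$ Josephson junction arrays with shunted transverse inductances. For large bias we obtain two inequalities on the circuit elements, with all error estimates uniform in size and flux. If both hold and the cell inductance lies in the transverse lines, the loaded array is stable for every $N$, every $M$ and every flux. This is possible with a matched load. If either inequality is reversed, some arrays are unstable. Without load, the field locks any number of rows, but in general only up to a width proportional to the bias; we find this width explicitly for weak fields. Overdamped arrays at arbitrary bias are treated as well.

&nbsp;

An array of Josephson junctions is a useful microwave source only when its rows oscillate in phase. For series arrays the conditions under which a load achieves this are well known [1]–[3]. In a two-dimensional (2D) array without load and field the relative phases of the rows are neutrally stable [4], and a magnetic field removes this degeneracy [5]. Krech and Platov [6] found by simulation that the field-induced coupling favours anti-phase oscillations in the standard design, and that the tolerated flux decreases with the width. They also found that a capacitive branch across the transverse inductance keeps a loaded $2\times2$ array in phase at all flux values.

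Basler, Krech and Platov derived these effects by perturbation methods for $2\times2$ arrays [7]–[9] and for ladders with two junctions per row [10]. In [8] they point out that the transfer to larger arrays still has to be shown rigorously. The difficulty is that both the restoring forces and the gaps between modes tend to zero as the array grows. An expansion at fixed size therefore does not tell whether one design works for all sizes.

In this letter we show that such designs exist and give a sharp criterion for them. We also show that the combination recommended in [8] (overdamped junctions, capacitive links and an inductive load) is not one of them at large bias.

We consider $N\ge2$ rows of $M\ge2$ identical junctions. Currents are measured in units of the bias per column $I_b=i_{dc}I_C$, and time in units of $\hbar/2eI_bR_N$. The junction in row $r$ and column $j$ obeys

$$b\ddot\varphi_{rj}+\dot\varphi_{rj}+\varepsilon\sin\varphi_{rj}=I_{rj},\qquad \varepsilon=1/i_{dc},\quad b=i_{dc}\beta_c\ge0. \tag{1}$$

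The other capacitances and inductances likewise carry a factor $i_{dc}$ relative to [6]. Thus $\varepsilon\to0$ means lowering $I_C$ in a given circuit at a given bias.

Each junction is in series with an inductance $l\ge0$. With node phases $\psi_{rj}$, flux quantization reads

$$\varphi_{rj}+lI_{rj}=\psi_{rj}-\psi_{r-1,j}+\chi_j,\qquad \chi_j=\Big(j-\frac{M+1}2\Big)f, \tag{2}$$

where $f=2\pi\Phi_{ext}/\Phi_0$ is taken in $[-\pi,\pi]$. As in [8], the two outer lines are ideal busbars: $\psi_{0j}=0$ and $\psi_{Nj}=\psi_N$. The circuit of [8] is the case $N=M=2$, $b=l=0$.

We regard the quantities of one row as vectors. Let $P$ be the average over $j$, that is, the projector onto $e=(1,\dots,1)/\sqrt M$, and let $P_\perp=1-P$. Define $\Delta$ by $\langle\delta,\Delta\delta\rangle=\sum_j|\delta_{j+1}-\delta_j|^2$. Kirchhoff's laws are

$$I_{r+1}-I_r=y_x(\partial_t)\Delta\psi_r\quad(0<r<N),\qquad PI_N+y_s(\partial_t)\psi_N/N=1, \tag{3}$$

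$$y_x(s)=\frac1{l_x}+\frac{c_xs^2}{1+r_xc_xs},\qquad y_s(s)=\frac{s}{r_s+l_ss+1/c_ss}. \tag{4}$$

Here $l_x$ is the transverse inductance, and $r_x,c_x$ form the additional branch **A** of [6]. The load has impedance $(N/M)\,s/y_s$. All these elements are positive, except that $c_x=0$ describes the standard design and $y_s=0$ the unloaded array. Below, $c$, $C$, $K$ and all $O$-estimates depend only on the linear elements, and not on $N$, $M$, $f$ or $\varepsilon$, unless we say otherwise.

An in-phase solution is a running periodic solution in which $\varphi_{rj}$ does not depend on $r$. Its microwave output is governed by

$$a=\frac1M\sum_ju_j=\frac{\sin(Mf/2)}{M\sin(f/2)},\qquad u_j=e^{i\chi_j}.$$

We call it stable if all Floquet exponents have negative real part, apart from a simple zero due to time translation. By the Andronov–Witt theorem it then attracts all nearby solutions of the nonlinear circuit. We call it unstable if some exponent has positive real part. We put

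$$z=bs^2+s,\quad w=1+lz,\quad h(s,y)=\frac1{w(z+wy)},\quad h_0=h(i,0),\quad g=h(i,y_s(i)). \tag{5}$$

We begin with the loaded array.

**(I)** *Suppose that*

$$\mathrm{Re}\,[w(i)^2y_x(i)]<0, \tag{6}$$

$$\mathrm{Re}\,h_0<\min_{\zeta\in Z}\mathrm{Re}\,(g\zeta),\qquad Z=\Big\{\frac{\sin X}{X}e^{i\chi}:\ X\ge0,\ |\chi|\le X\Big\}. \tag{7}$$

*Then there are $\varepsilon_0,K>0$, independent of size and flux, such that the following holds for $\varepsilon<\varepsilon_0$. If $l=0$, the in-phase solution is stable for all $N$, $M$ and $f$. If $l>0$, it is stable whenever*

$$a^2+\frac1{1+N^2\sin^2(f/2)}\ge K\varepsilon^2. \tag{8}$$

*Conversely, let $\varepsilon$ be small, with or without load. If (6) is strictly reversed, the solution is unstable for $M=2$, $f=\pi$ and all large $N$. If (7) is strictly reversed, it is unstable for every $N$, at some $M$ of order $1/\varepsilon$ and some $f$ of order $1/M$.*

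The single point $\zeta=1$ of (7) is the usual condition for a series array (compare [1],[3]). The rest of $Z$ is needed because the columns meet the common load current at different phases. Condition (8) covers all $M$ and $f$ if $N\le c/\varepsilon$. It also covers all sizes if $|a|\ge C\varepsilon$.

To prove (I) we first construct the solution. Put $\varphi_{rj}=\omega t+\chi_j+\xi(\omega t,\chi_j)$ and $\psi_{rj}=r\psi_N/N$. Equations (1)–(3) become

$$\xi=-\varepsilon G_0(\omega\partial_\tau)\sin(\tau+\chi+\xi),\qquad \omega=1-\varepsilon P\,\overline{\sin(\tau+\chi+\xi)}. \tag{9}$$

The bar denotes the time average, and $G_0(s)=l/w+h(s,y_s)P$. On the zeroth harmonic $G_0$ is replaced by $lP_\perp$, which fixes the origin of time.

We work with functions $\xi=\sum\xi_{nq}e^{i(n\tau+q\chi)}$ and the algebra norm $\sum(1+|q|)|\xi_{nq}|$. In this norm $\|P\|\le1$. The multipliers $G_0(in\omega)$ and their $\omega$-derivatives are bounded uniformly in $n$ for $\omega$ near 1. Hence (9) is a contraction for small $\varepsilon$, uniformly in $M$ and $f$. Iteration gives $\omega=1+O(\varepsilon^2)$ and

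$$\xi=-\varepsilon\,\mathrm{Im}\Big[e^{i\tau}\Big(\frac{lu}{w(i)}+ga\Big)\Big]+O(\varepsilon^2),\qquad \overline{\cos\varphi}=\frac\varepsilon2\mathrm{Re}\Big[\frac l{w(i)}+ga\,u^*\Big]+O(\varepsilon^3). \tag{10}$$

These expansions may be differentiated once in $\chi$. In the second one we used parity: the terms of $\cos\varphi$ of orders $\varepsilon^0$ and $\varepsilon^2$ contain only odd harmonics, and the term of order $\varepsilon$ only even ones. For $l=0$ the function $\xi$ does not depend on $\chi$, and $\varepsilon$ enters (9) only through $\varepsilon a$.

Perturbations separate into modes $\delta\varphi_r=\delta(t)\cos[\pi k(r-\tfrac12)/N]$ with $0\le k<N$. Let $\mathcal C$ denote multiplication by $\cos\varphi$.

The mode $k=0$ is stable. At $\varepsilon=0$ it has one simple exponent $0$. Its other exponents belong to a fixed finite set in the left half-plane, formed by zeros of $w$ and of $z+wy_s$. On a vertical line separating this set from $0$, $G_0$ is bounded. So $\delta=-\varepsilon'G_0\mathcal C\delta$ has no nonzero Floquet solution on that line for $0\le\varepsilon'\le\varepsilon$. Exactly one exponent therefore stays to the right of the line, and it is the translational zero.

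For $k\ge1$ put

$$\mu=4\sin^2\frac{\pi k}{2N},\qquad L=\Delta/\mu,\qquad \Lambda=1+L.$$

Subtracting consecutive equations (3) gives $\delta I=-y_xL(\delta+l\,\delta I)$. Hence

$$G(\partial_t)^{-1}\delta+\varepsilon\mathcal C\delta=0,\qquad G=\Big[z+\frac{y_xL}{1+ly_xL}\Big]^{-1}=\frac lw+H,\qquad H=h(s,y_xL). \tag{11}$$

Perturbations with $\delta\equiv0$ merely discharge the branches **A**.

Let $\Gamma(s)$ be the value of $G$ at an eigenvalue $\lambda\ge0$ of $L$. For $\mathrm{Re}\,s\ge0$, $s\neq0$, passivity gives

$$\mathrm{Re}\frac1{s\Gamma}=\mathrm{Re}\Big[bs+1+\frac1{ls+s/\lambda y_x}\Big]\ge1. \tag{12}$$

If moreover $|s|\ge1/4$, then $|z+w\lambda y_x|\ge c(1+\lambda)$. There are three cases.

- For $l=0$ and $c_x>0$ this follows from $\mathrm{Re}(y_x/s)\ge c$.
- For $l>0$ the left side is at least $|s|\,|1+l\lambda y_x|$ by (12). Here $|y_x|$ stays away from $0$ and $\arg y_x$ stays away from $\pi$.
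- The case $l=c_x=0$ violates (6). We need it only for bounded $\lambda$, where (12) suffices.

Using also $\Gamma'=-\Gamma^2z'-\lambda y_x'/(z+w\lambda y_x)^2$, we obtain for these $s$

$$|h(s,\lambda y_x)|\le\frac C{1+\lambda},\qquad |h(s,\lambda y_x)-h(s,0)|\le\frac{C\lambda}{1+\lambda},\qquad |\Gamma'|\le C|\Gamma|+\frac C{1+\lambda}. \tag{13}$$

Now consider a solution $e^{st}\sum_n\delta_ne^{in\omega t}$ of (11) with $\mathrm{Re}\,s\ge0$ and $|\mathrm{Im}\,s|\le\omega/2$. We eliminate its fast harmonics. The same decomposition, truncated at $n=\pm1$, has been used for junction stacks [11]; here all harmonics are kept.

Let $\mathcal G$ act as $G(s+in\omega)$ on the harmonics $n\ne0$ and as zero on $n=0$. By (12), $\|\mathcal G\|\le4$. Thus (11) is equivalent to $T(s)\delta_0=0$, where

$$T=G(s)^{-1}+\varepsilon^2\mathcal W(s),\qquad \mathcal W=\varepsilon^{-1}\overline{\mathcal C}-\overline{\mathcal C(1+\varepsilon\mathcal G\mathcal C)^{-1}\mathcal G\mathcal C}. \tag{14}$$

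Both $\mathcal W$ and $\mathcal W'$ are bounded. From now on we write $\delta$ for $\delta_0$. If $\|\delta\|=1$, then (12) gives $|s|\le\varepsilon^2|\langle\delta,\mathcal W\delta\rangle|$. So only a half-disc $|s|\le C\varepsilon^2$ has to be examined.

In this half-disc (10), (13) and parity give $\mathcal W=W+O(\varepsilon^2)$, where

$$W=\frac a2\,\mathrm{diag}\,\mathrm{Re}(gu_j^*)-\frac14\big(U^*HU+UH^*U^*\big),\qquad U=\mathrm{diag}\,u_j, \tag{15}$$

and $H$ is taken at $s=i$. Furthermore

$$G(s)^{-1}=z(s)+S\,[1+O(|s|)],\qquad S=\frac L{l_x+lL}, \tag{16}$$

where the bracket is a function of $L$.

The central step is the following inequality. Put

$$x=\|L^{1/2}\delta\|,\quad p^2=\|\Lambda^{-1/2}U\delta\|^2+\|\Lambda^{-1/2}U^*\delta\|^2,\quad \nu=\frac{4\sin^2(f/2)}\mu,\quad m=a^2+\frac1{1+\nu}.$$

We claim that (6) and (7) imply, for every vector $\delta$,

$$\mathrm{Re}\langle\delta,W\delta\rangle\ge c\,(p^2+m\|\delta\|^2)-Cx^2. \tag{17}$$

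The left side is one quarter of the sum, over $v=U\delta$ and $v=U^*\delta$, of

$$Q_v=-\langle v,\mathrm{Re}H\,v\rangle+a\sum_j\mathrm{Re}(gu_j^*)|\delta_j|^2 .$$

The discrete product rule gives $\|L^{1/2}v\|\le x+\sqrt\nu\,\|\delta\|$. We distinguish two cases.

First let $\nu\le\nu_0$, where $\nu_0$ is small. Then $f^2=O(\nu)$, and $au_j^*$ lies within $O(\nu)$ of $Z$, as one sees by taking $X=M|f|/2$. By (13), replacing $H$ by $h_0$ changes $Q_v$ by at most $C(x^2+\nu\|\delta\|^2)$. Hence (7) yields $Q_v\ge c\|\delta\|^2-Cx^2$ once $\nu_0$ is fixed small enough. This gives (17), because $p^2\le2\|\delta\|^2$ and $m\le2$.

Now let $\nu>\nu_0$. We take $v=U\delta$; the other choice is treated in the same way. The vector $d=a\delta-Pv$ has components $M^{-1}\sum_{j'}u_{j'}(\delta_j-\delta_{j'})$. Any sum of consecutive $u_j$ has modulus at most $1/|\sin(f/2)|$. Summation by parts therefore gives

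$$|d_j|\le\frac{\sum_{j'}|\delta_{j'+1}-\delta_{j'}|}{M|\sin(f/2)|},\qquad\text{so that}\qquad \|d\|\le\frac{2x}{\sqrt\nu}. \tag{18}$$

Also $\|L^{1/2}d\|=|a|x$. With $p_v=\|\Lambda^{-1/2}v\|$ it follows that $a\langle v,\delta\rangle=\|Pv\|^2+O(xp_v)$. Thus

$$Q_v=\mathrm{Re}(g-h_0)\|Pv\|^2-\langle P_\perp v,\mathrm{Re}H\,P_\perp v\rangle+O(xp_v).$$

Condition (7) at $\zeta=1$ gives $\mathrm{Re}(g-h_0)>0$, and at $\zeta=0$ it gives $\mathrm{Re}(wz)<0$ for $s=i$. Together with (6), the latter implies

$$-\mathrm{Re}\,h(i,\lambda y_x)=-\frac{\mathrm{Re}(wz)+\lambda\,\mathrm{Re}(w^2y_x)}{|wz+\lambda w^2y_x|^2}\ge\frac c{1+\lambda}. \tag{19}$$

Hence $Q_v\ge cp_v^2-Cx^2$.

It remains to bound $m\|\delta\|^2$. By (18), $|a|\,\|\delta\|\le p_v+Cx$. Moreover

$$\|\delta\|^2\le p_v\|\Lambda^{1/2}v\|\le p_v\big[x+(1+\sqrt\nu)\|\delta\|\big],$$

which gives $\|\delta\|^2/(1+\nu)\le2p_vx+2p_v^2$. This completes the proof of (17). Its constants can be kept fixed when $g$ is changed slightly.

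We can now exclude $T(s)\delta=0$ with $\|\delta\|=1$ and $\mathrm{Re}\,s\ge0$. Let first $l>0$, and put $\sigma=\langle\delta,S\delta\rangle$. The spectral part of $\delta$ with $L>1$ has squared norm at most $C\sigma$. The part with $L\le1$ has $x^2\le C\sigma$, and we apply (17) to it. Since $W$ is bounded,

$$0=\mathrm{Re}\langle\delta,T\delta\rangle\ge\frac\sigma2+\varepsilon^2\big(cm-C\sigma-C\sqrt\sigma\big)-C\varepsilon^4\ge c\varepsilon^2m-C'\varepsilon^4 .$$

As $\mu\ge4/N^2$, this contradicts (8) for large $K$.

For $l=0$ the number $m$ may be arbitrarily small, so we need errors relative to the right side of (17). Because $\xi$ depends on $\varepsilon a$ alone, $\varepsilon^{-1}\overline{\mathcal C}$ equals the first term of (15) exactly, with $g$ replaced by some $\tilde g=g+O(\varepsilon)$. Let $\tilde W$ be (15) with this replacement. We also have

$$\mathcal C\delta=\cos(\omega t+\chi)\delta+O(\varepsilon|a|),\qquad (1+\varepsilon\mathcal G\mathcal C)^{-1}\mathcal G=\mathcal G-\varepsilon\mathcal G\mathcal C(1+\varepsilon\mathcal G\mathcal C)^{-1}\mathcal G .$$

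Now $G=H$, so by (13) both $\Lambda^{1/2}\mathcal G\Lambda^{1/2}$ and its $s$-derivative are bounded. Therefore

$$|\langle\delta,(\mathcal W-\tilde W)\delta\rangle|\le C\varepsilon(p^2+a^2).$$

In particular $|s|\le C\varepsilon^2(p^2+|a|)$, whence $|s|^2\le C\varepsilon^4(p^2+a^2)$. Applying (17) to $\tilde W$ we find

$$0=\mathrm{Re}\langle\delta,T\delta\rangle\ge\Big(\frac1{2l_x}-C\varepsilon^2\Big)x^2+\varepsilon^2(c-C\varepsilon)(p^2+m)>0 .$$

This contradiction proves stability for all $N$, $M$ and $f$.

For the converse, suppose first that (6) is reversed. By the equality in (19), $\mathrm{Re}\,h(i,\lambda y_x)\ge c$ on some interval $[\lambda_*,4\lambda_*]$ with $\lambda_*\ge1$. Take $M=2$ and $f=\pi$, so that $a=0$ and $Ue\perp e$. For every large $N$ some mode has $\lambda=2/\mu$ in this interval. For that mode

$$\det T(s)=\frac{\lambda}{l_x+l\lambda}\Big[s-\frac{\varepsilon^2}2\mathrm{Re}\,h(i,\lambda y_x)\Big]+O(\varepsilon^4).$$

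This function is real for real $s$ and changes sign at some $s>0$.

Suppose next that (7) is reversed. By continuity it is reversed at a point of $Z$ with $|\chi|<X$. Take $k=N-1$, so that $\|L\|\le2$. Take also $f=2X/M$ and $M=\lceil K/\varepsilon\rceil$.

The diagonal matrix $V=\frac12\mathrm{diag}\,\mathrm{Re}(gau_j^*-h_0)$ is then at most $-c$ on at least $cM$ consecutive columns. A half-wave of a sine supported there shows that $B=S+\varepsilon^2V$ has an eigenvalue below $-c\varepsilon^2+C/M^2$. For large $K$ this is below $-c\varepsilon^2/2$. Since $B\ge S-C\varepsilon^2$, the number of negative eigenvalues of $B$ is at most $1+C\varepsilon M$, which is bounded as $\varepsilon\to0$. So there is a circle in $\mathrm{Re}\,s>0$ which encloses an eigenvalue of $-B$ and keeps a distance $c'\varepsilon^2$ from all of them.

The resolvent identity gives $U^*HU=H+O(f)$, and (13) gives $H-h_0=O(S)$. After multiplication by a function of $L$ of the form $1+O(\varepsilon^2)$, the matrix $T(s)$ therefore becomes $s+B+O(\varepsilon^3)$. By the matrix form of Rouché's theorem, $\det T$ vanishes inside the circle. This finishes the proof of (I).

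We turn to the unloaded array, where only the internal mechanism acts. Here $g=h_0$, so (7) cannot hold. The simulations of small arrays in [6] suggested that the stability boundaries do not depend on $N$ and $M$. In our circuit the length is indeed unrestricted under (6), but the width in general is not.

**(II)** *Let $y_s=0$, and assume (6) and $\mathrm{Re}\,h_0<0$. There is $c>0$ such that the in-phase solution is stable for all $N$ and all $f\ne0$ if $M\le c/\varepsilon$. If $\mathrm{Im}\,h_0\ne0$, the critical width in weak fields is*

$$M_c=\frac{i_{dc}}{\cos(\pi/2N)\,|\mathrm{Im}\,h_0|}\sqrt{\frac{5\,|\mathrm{Re}\,h_0|}{l_x}} . \tag{20}$$

*More precisely, fix $N$ and $\eta>0$, and let $\varepsilon$ be small enough. For each $M\le(1-\eta)M_c$ the solution is stable at all sufficiently small $f\neq0$. For each $M\ge(1+\eta)M_c$ it is unstable at all sufficiently small $f\neq0$.*

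For the proof let $\lambda_1\ge M^{-2}$ be the lowest nonzero eigenvalue of $L$. The largest one is at most $M^2\lambda_1$. Put

$$\gamma^2=\|P_\perp u\|^2/M=1-a^2,\qquad \rho^2=\|\Lambda^{-1/2}P_\perp u\|^2/M .$$

Then $\gamma^2/\lambda_1\le2M^2\rho^2$.

If $\varepsilon M$ is small, (16) shows that $T_\perp=P_\perp TP_\perp$ is invertible, with $\|T_\perp^{-1}\|\le C(1+\lambda_1)/\lambda_1$. The exponents in the half-disc are then the zeros of

$$F(s)=z(s)+\varepsilon^2\langle e,\mathcal We\rangle-\varepsilon^4\langle P_\perp\mathcal W^*e,\,T_\perp^{-1}P_\perp\mathcal We\rangle . \tag{21}$$

Since $T'=O(1+S)$, we have $F'=1+O(\varepsilon^2+\varepsilon^4M^4)$. The number $F(0)$ is real, so it suffices to prove $F(0)>0$.

Here we use time translation. Let $\mathcal G_0$ be built from $G_0$ as $\mathcal G$ is from $G$, at $s=0$. Differentiating (9) gives $\dot\varphi/\omega=(1+\varepsilon\mathcal G_0\mathcal C)^{-1}(1,\dots,1)$, and $\overline{\mathcal C\dot\varphi}=0$. Hence $\mathcal W(0)e$ would vanish if $\mathcal G$ were replaced by $\mathcal G_0$. Subtracting, we obtain the exact identity

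$$\mathcal W(0)e=-\overline{\mathcal C(1+\varepsilon\mathcal G\mathcal C)^{-1}(\mathcal G-\mathcal G_0)(1+\varepsilon\mathcal C\mathcal G_0)^{-1}\mathcal Ce}, \tag{22}$$

in which $\mathcal G-\mathcal G_0=H(in\omega)P_\perp$ for $n\ne0$.

A real periodic function $\phi(\chi)$ satisfies $|\phi(\chi_j)-\phi(\chi_{j'})|\le\frac\pi2|u_j-u_{j'}|\max|\phi'|$. Hence $\|[P,\phi]\|\le\frac\pi2\gamma\max|\phi'|$. As $\mathcal G$ and $\mathcal G_0$ commute with $P$, (10) gives

$$[P,\mathcal W]=O(\gamma),\qquad [P,\mathcal W(0)-W]=O(\varepsilon\gamma).$$

For the same reason, in the scalar product of (22) with $e$, the $P_\perp$-parts of the vectors on both sides of $H$ equal $P_\perp\cos(\omega t+\chi)e+O(\varepsilon\gamma)$. By (13) and (19), which also holds at $s=i\omega$,

$$\langle e,\mathcal W(0)e\rangle\ge c\rho^2-C\frac{\varepsilon\gamma\rho}{\sqrt{\lambda_1}}-C\frac{\varepsilon^2\gamma^2}{\lambda_1}\ge(c-C\varepsilon M)\rho^2 .$$

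Equation (22) also gives $\|\mathcal W(0)e\|\le C\gamma/(1+\lambda_1)$. The last term of (21) at $s=0$ is thus at most $C\varepsilon^4\gamma^2/\lambda_1\le2C\varepsilon^4M^2\rho^2$ in modulus. So $F(0)>0$ if $\varepsilon M$ is small and $f\ne0$.

To derive (20) we may now assume $M\ge c/\varepsilon$, and we let the constants depend on $N$. At $f=0$ the matrix $T$ is a function of $L$. By (22) and (13), $\mathcal W(0)=O(S)$, so

$$T=s\,[1+O(\varepsilon^2)]+S\,[1+O(\varepsilon^2)].$$

Hence $T_\perp$ is invertible on the half-disc for every $M$. By continuity this remains true for small $f$, with $F'$ close to 1. The sign of $F(0)$ again decides stability.

Let $\hat\chi=\chi/\|\chi\|$. Since $\chi_j$ is linear in $j$, we have $\|L\hat\chi\|=O(M^{-3/2})$, and so $H\hat\chi=h_0\hat\chi+O(\varepsilon)$. To leading order in $f$, (15), (22) and the commutator bounds give

$$\langle e,\mathcal We\rangle=-\frac{\gamma^2}2[\mathrm{Re}\,h_0+O(\varepsilon)],\qquad P_\perp\mathcal We,\ \ P_\perp\mathcal W^*e=\frac\gamma2[\mathrm{Im}\,h_0\,\hat\chi+O(\varepsilon)].$$

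The partial sums of $\chi_j/f$ are $j(j-M)/2$. Summing their squares gives $\langle\hat\chi,\Delta^{-1}\hat\chi\rangle=(M^2+1)/10$. Since $S^{-1}=l+l_x\mu\Delta^{-1}$, we find

$$\lim_{f\to0}\frac{2F(0)}{\varepsilon^2\gamma^2}=|\mathrm{Re}\,h_0|-\frac{\varepsilon^2M^2l_x\mu}{20}(\mathrm{Im}\,h_0)^2+O(\varepsilon)(1+\varepsilon^2M^2). \tag{23}$$

The largest value of $\mu$ is $4\cos^2(\pi/2N)$, which gives (20). To this order the first mode to become unstable is the one in which neighbouring rows move oppositely.

For overdamped junctions the role of branch **A** can be settled at every bias, including the value $i_{dc}=1.5$ used in [6].

**(III)** *Let $b=l=0$, $i_{dc}>1$ and $f\ne0$.*

*(a) Without branch **A**, all $N-1$ modes $k\ge1$ of the unloaded array are unstable, for every $N$, $M$ and $l_x$. At $f=2\pi/M$ this is true with any load.*

*(b) Suppose that $\mathrm{Re}\,y_x(i\omega)<0$ for $\sqrt{1-\varepsilon^2}\le\omega\le1$, and replace $y_x$ by $y_x/\eta$. The unloaded array is stable for all $N$ and all $f\neq0$ if $\eta\le cM^{-4}$. Here $c$ depends only on $y_x$ and the bias.*

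In both cases $\varphi_{rj}=\theta+\chi_j$ with $\dot\theta=1-\alpha\sin\theta$ and $\alpha=\varepsilon a$. The load carries no current when $a=0$. Note that $\alpha\cos\theta=-\partial_t\ln\dot\theta$ has zero mean.

For (a) we use a discrete form of the comparison between periodic and averaged parabolic equations [12]. Equation (11) reads $\dot\delta=-L\delta/l_x-\varepsilon\mathcal C\delta$. Its off-diagonal coefficients are nonnegative and connect all columns, so its monodromy matrix is positive. By the Perron–Frobenius theorem there is a Floquet solution with all $\delta_j(t)>0$ and a real exponent $s$. Averaging $\sum_j\dot\delta_j/\delta_j$ over a period gives

$$Ms=\frac1{\mu l_x}\sum_j\overline{(\delta_{j+1}-\delta_j)^2/\delta_j\delta_{j+1}}\ \ge0. \tag{24}$$

Equality would make $\delta_j$, and hence $\cos(\theta+\chi_j)$, independent of $j$ at all times. This requires $f=0$, so (a) follows. In particular the critical flux of this standard design never exceeds $2\pi/M$.

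For (b) we absorb $1/\eta$ into $L$, so that $\lambda_1\ge1/\eta M^2$, and let the constants depend on $\varepsilon$. On the whole half-plane $\mathrm{Re}\,s\ge0$ we have $|s+\lambda y_x|\ge c\lambda$. Near $s=0$ this follows from the real part, and elsewhere from $\mathrm{Re}(y_x/s)\ge c$. The ratio $s/y_x$ is bounded. On periodic functions with values in the range of $P_\perp$, therefore,

$$R(s)=[\partial_t+s+y_xL+\varepsilon P_\perp\mathcal CP_\perp]^{-1}=(y_xL)^{-1}+O(\lambda_1^{-2}),\qquad R,R'=O(\lambda_1^{-1}),$$

where $y_x$ stands for $y_x(\partial_t+s)$.

Write $P\delta=e^{st}\dot\theta\,q\,e$ with $q$ periodic, and eliminate $P_\perp\delta$. This gives

$$(\partial_t+s)q=\varepsilon^2\dot\theta^{-1}\langle v,R(s)\,v\dot\theta q\rangle,\qquad v=v_1\cos\theta-v_2\sin\theta,$$

where $v_1+iv_2=P_\perp u/\sqrt M$ with $v_1,v_2$ real. The operator on the right is $O(\gamma^2/\lambda_1)$. For an exponent with $\mathrm{Re}\,s\ge0$ and $|\mathrm{Im}\,s|\le\omega/2$ we may thus normalize $\bar q=1$, and then both $q-1$ and $s$ are $O(\gamma^2/\lambda_1)$. Up to $O(\gamma^2/\lambda_1^2)$, the exponent is the average of the right side at $q=1$, $s=0$.

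To evaluate it we use the solution

$$e^{i\theta}=\frac{e^{i\omega t}+i\kappa}{1-i\kappa e^{i\omega t}},\qquad \omega=\sqrt{1-\alpha^2},\qquad \kappa=\frac\alpha{1+\omega}.$$

Its first harmonic has amplitude $2\omega/(1+\omega)$. It satisfies $\cos\theta/\dot\theta=\omega^{-1}\cos\omega t$ and $\sin\theta/\dot\theta=\omega^{-2}(\alpha+\sin\omega t)$. Under reflection of the row $v_1$ is even and $v_2$ is odd, so the mixed terms vanish. We obtain

$$s=\frac{\varepsilon^2}{1+\omega}\,\mathrm{Re}\frac1{y_x(i\omega)}\,\big[\omega\langle v_1,L^{-1}v_1\rangle+\langle v_2,L^{-1}v_2\rangle\big]+O(\gamma^2/\lambda_1^2). \tag{25}$$

The bracket is at least $\omega\gamma^2/M^2\lambda_1$. For $\lambda_1\ge CM^2$ this forces $\mathrm{Re}\,s<0$, a contradiction. The mode $k=0$ has only the translational exponent, so (b) is proved. For $N=M=2$ the leading term of (25) reproduces Eq. (41) of [8].

Finally we apply (I) to the design of a loaded array. For $l=0$, condition (6) says that the transverse link is capacitive at the Josephson frequency, as found in [8]. If also $b=0$, then $\mathrm{Re}\,h_0=0$. Since $Z$ contains a circle around the origin, (7) is then strictly reversed for every load. At large bias such an array becomes unstable at some width and flux, whatever fixed link and load elements are chosen.

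A junction capacitance removes this obstruction. Take

$$l=0,\quad b=l_x=1,\quad c_x=6,\quad r_x=0.1,\quad r_s=\tfrac12,\quad l_s=1,\quad c_s=2. \tag{26}$$

Then $\mathrm{Re}\,y_x(i)=1-6/1.36<0$, $h_0=-(1+i)/2$ and $g=-i/2$. Condition (7) becomes $\mathrm{Im}\,\zeta>-1$, which holds on $Z$. This one design is therefore stable for all $N$, $M$ and $f$. Its load is conjugate-matched, and by (10) it receives the power $\frac18NMa^2I_C^2R_N[1+O(\varepsilon)]$.

Cells with equal inductances in both directions, as in [6], are covered under (8). For example, take $b=1$, $l=l_x=r_s=\frac12$ and $l_sc_s=1$. Then $w^2=i/2$, $h_0=-1$ and $g=-\frac12$, so (6) and (7) hold for every branch **A**.

In conclusion, a single passive design with a matched load keeps a 2D array in phase at every size and every flux, above a bias that depends on neither. The conditions (6) and (7) for this are sharp up to the cases of equality. The internal mechanism alone locks arbitrarily many rows, but in general only up to a width of order $i_{dc}$. These results concern local stability of identical junctions between ideal busbars, without mutual inductances. We have not computed $\varepsilon_0$, and for $l>0$ we have not decided stability in the weakly radiating range excluded by (8).

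&nbsp;
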